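# Combinatorial separation for the lot-sizing polyhedra with constant capacities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cutting planes help a mixed integer programming solver only if the violated ones can be found quickly. We consider the two single-item lot-sizing polyhedra with $n$ periods and a constant capacity, in which the set-up variables are binary or general integer. Their main known family of valid inequalities consists of the $(k,l,S,I)$ inequalities of Pochet and Wolsey (Math Oper Res 18: 767–785, 1993). To our knowledge, neither an exact polynomial separation algorithm for this family nor the form of the remaining facets has been known. We show that a most violated $(k,l,S,I)$ inequality can be read from one minimum cut in a network with $\mathcal O(n^2)$ nodes and arcs. The algorithm selects the continuous variables by comparing ratios, as Chen and Dai did for continuous knapsack sets. We then show that the whole polyhedra are universal. Every rational polytope is a section of one of them, and the feasibility problem of a bounded linear program reduces to their separation problem with a linear change in size. Every integer vector is encoded in the coefficients of some facet, and coefficients of size $2^{\Omega(n)}$ are needed already for one fixed capacity.

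## 1 Introduction

The *separation problem* of a family of inequalities asks for a member that cuts off a given point, or for a proof that there is none. The separation problem of a polyhedron is the same question for all its valid inequalities. Most strong families have exponential size, so their use in a solver depends on this problem.

We study both versions for lot-sizing with constant capacities. Let $N=\{1,\ldots,n\}$ be the periods, $d_t\ge 0$ the rational demands and $C>0$ the rational capacity. Put $D_t=d_1+\cdots+d_t$, and let $s_t=x_1+\cdots+x_t-D_t$ denote the stock at the end of period $t$. The constant capacity set is
$$
X^{CC}=\big\{(x,y)\in\mathbb R^n_+\times\{0,1\}^n:\ s_t\ge0,\ x_t\le Cy_t,\ t\in N,\ \ s_n=0\big\}.
$$
The constant batch set $X^{CB}$ is defined in the same way with $y\in\mathbb Z^n_+$. All our results hold for both sets. We write $X$ for either one and $X_L$ for its linear relaxation. These sets are basic relaxations of production planning models [18].

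Without capacities, Barany, Van Roy and Wolsey [3] described the convex hull by the $(l,S)$ inequalities and separated them in polynomial time. With a constant capacity, optimization is still polynomial [9]. Pochet [15] and Leung, Magnanti and Vachani [12] found the first families of facets. Pochet and Wolsey [16] gave extended formulations of size $\mathcal O(n^3)$ and introduced the $(k,l,S,I)$ inequalities, which contain all the earlier families. Günlük and Pochet [10] explained them as mixing inequalities, and Bansal [4] gave facet conditions.

Exact separation is known in special cases. For fixed $k$, $l$ and $S$, the problem is that of separating mixing inequalities [10, 17]; see Yu and Küçükyavuz [20] for a recent general treatment. The choice $S=\{k,\ldots,l\}$ suffices under Wagner–Whitin costs [17]. Atamtürk and Muñoz [1] gave a combinatorial algorithm for their bottleneck cover inequalities. Two problems have, to our knowledge, remained open since [16].

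1. Can the $(k,l,S,I)$ inequalities be separated in polynomial time when $S$ is free?
2. Does $\operatorname{conv}(X)$ have a description in the variables $(x,y)$, and a separation algorithm, like those of the uncapacitated case?

A linear program over the extended formulation of [16] does separate $\operatorname{conv}(X)$. However, it is not a combinatorial method, and the cut it returns need not be a $(k,l,S,I)$ inequality.

We answer the first question positively. One minimum cut computation finds a most violated inequality over all $k$, $l$, $S$ and $I$ (Theorem 3). As a by-product, the whole family is captured by an extended formulation of size $\mathcal O(n^2)$.

The starting point is the idea of Chen and Dai [5] for continuous knapsack sets with divisible capacities, which extends a rule of Atamtürk and Rajan [2]. Their inequalities also depend on two objects, a subset of the continuous variables and a combinatorial structure on the integer variables. They showed that the subset can be taken to be a threshold set for the ratios of the continuous variables to their upper bounds. This leaves a chain of candidates, which they enumerate. In lot-sizing the ratios are $\bar x_t/\bar y_t$, and the threshold decreases with time. The candidates no longer form a chain, but all the thresholds can be optimized together by a cut.

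We answer the second question negatively, in the following sense. Any separation algorithm for $\operatorname{conv}(X)$ is an algorithm for general linear programming (Theorem 5). The facets reproduce the facet normals of arbitrary rational polytopes (Theorem 6), and they need exponentially large coefficients even when $C=168$ (Theorem 7). Universality theorems of this type are known for three-way transportation polytopes [8] and local marginal polytopes [19].

Sect. 2 recalls the $(k,l,S,I)$ inequalities and treats a fixed subset $S$. Sect. 3 gives the separation algorithm. Sect. 4 deals with the whole polyhedra, and Sect. 5 concludes.

We write $[k,l]=\{k,\ldots,l\}$ for sets of periods, $v(S)=\sum_{t\in S}v_t$, $d_{kt}=D_t-D_{k-1}$ and $D_0=s_0=0$. The $g$-th unit vector is $e_g$. The *violation* of an inequality at a point is its right-hand side minus its left-hand side. Rounding counts as one arithmetic operation.

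## 2 The $(k,l,S,I)$ inequalities with a fixed subset

Let $1\le k\le l\le n$ and $S\subseteq[k,l]$. For $t\ge k$, write $d_{kt}=C(\eta_t-1)+\gamma_t$ with $\eta_t\in\mathbb Z$ and $0<\gamma_t\le C$. Let $I=\{t_1,\ldots,t_\nu\}\subseteq[k,l]$ be nonempty, ordered so that $\gamma_{t_1}\le\cdots\le\gamma_{t_\nu}$, and put $\gamma_{t_0}=0$. The $(k,l,S,I)$ inequality is
$$
s_{k-1}+x([k,l]\setminus S)\ \ge\ \sum_{i=1}^{\nu}(\gamma_{t_i}-\gamma_{t_{i-1}})\big(\eta_{t_i}-y(S\cap[k,t_i])\big). \tag{1}
$$
It is valid for $X$ [10, 16]. The mixing inequality of the second type [10] adds the term $(C-\gamma_{t_\nu})(\eta_{t_1}-1-y(S\cap[k,t_1]))$ to the right-hand side. We cover that variant as well.

Fix a point $(\bar x,\bar y)\in X_L$, with stocks $\bar s_t$. For $\theta\in\mathbb R$, $t\in[0,n]$ and $S\subseteq N$, define
$$
b_t(\theta)=\Big\lceil\frac{D_t-\theta}{C}\Big\rceil,\qquad M_S(\theta)=\max_{0\le t\le n}\big\{b_t(\theta)-\bar y(S\cap[1,t])\big\},
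$$
$$
\Phi(S)=\int_0^CM_S(\theta)\,d\theta-\bar x(N\setminus S).
$$
This is an integral form of the discretization by remainders used for mixing sets in [6, 13]. Note that $\int_0^Cb_t(\theta)\,d\theta=D_t$. The function $\Phi$ does not mention $k$, and the next lemma explains why.

**Lemma 1.** *Let $k\in N$ and $S\subseteq[k,n]$. For $0\le\theta<C$, put $F(\theta)=M_S(D_{k-1}+\theta)$. For $t\ge k$, let $F_t(\theta)$ be $\eta_t-\bar y(S\cap[k,t])$ if $\theta<\gamma_t$, and one less otherwise. Then*
$$
F(\theta)=\max\{0,F_k(\theta),\ldots,F_n(\theta)\},\qquad
\Phi(S)=\int_0^CF(\theta)\,d\theta-\bar s_{k-1}-\bar x([k,n]\setminus S). \tag{2}
$$

*Proof.* In the maximum defining $M_S(D_{k-1}+\theta)$, the term $t=k-1$ is zero, the earlier terms are nonpositive, and the term $t\ge k$ is $F_t(\theta)$. This is the first formula.

Since $M_S(\theta+C)=M_S(\theta)-1$, we have $\int_a^{a+C}M_S=\int_0^CM_S-a$ for every $a\ge0$. Take $a=D_{k-1}$ and use $\bar x([1,k-1])=D_{k-1}+\bar s_{k-1}$ to obtain the second formula. ∎

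**Proposition 1.**

(i) *The violation of a $(k,l,S,I)$ inequality of either type is at most $\Phi(S\cup[l+1,n])$.*

(ii) *In the setting of Lemma 1, suppose that $\Phi(S)>0$ and that $F(\theta_0)=0$ for some $\theta_0\in[0,C)$. Then one can find in $\mathcal O(n^2)$ time a set $I$ such that the $(k,n,S,I)$ inequality (1) has violation $\Phi(S)$.*

*Proof.* (i) Apply Lemma 1 to $S\cup[l+1,n]$. Bound $F$ from below by $F_{t_i}$ on $[\gamma_{t_{i-1}},\gamma_{t_i})$. On $[\gamma_{t_\nu},C)$, bound it by $0$ for the first type and by $F_{t_1}$ for the second. The integral of this bound is the right-hand side of the inequality.

(ii) The function $F$ is nonincreasing and nonnegative, so it vanishes on $[\theta_0,C)$. Suppose that $F(\theta)=F_t(\theta)>0$. The function $F_t$ must drop after $\theta$, and hence $\theta<\gamma_t\le\theta_0$. Since $F\ge F_t$ and $F$ is nonincreasing, $F$ equals $\eta_t-\bar y(S\cap[k,t])$ on $[\theta,\gamma_t)$.

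Now start with $\theta=0$. While $F(\theta)>0$, take the largest $t$ with $F_t(\theta)=F(\theta)$, append it to $I$, and set $\theta=\gamma_t$. The values of $\theta$ increase strictly, so there are at most $n$ rounds. At the end, the right-hand side of (1) equals $\int_0^CF$. The set $I$ is nonempty because $\Phi(S)>0$, and the claim follows from (2). ∎

## 3 A combinatorial separation algorithm for the $(k,l,S,I)$ inequalities

By Proposition 1, our task is to maximize $\Phi$ over the $2^n$ subsets of $N$, and to find a maximizer to which part (ii) applies.

The remainders of $D_0,\ldots,D_n$ modulo $C$ cut $[0,C)$ into $J\le n+1$ intervals, closed on the left and open on the right. We call them *cells*. Let $\omega_j>0$ be the length of cell $j$. The function $b_t$ has a constant value $b_{tj}$ on cell $j$, and
$$
0=b_{0j}\le b_{1j}\le\cdots\le b_{nj},\qquad \sum_{j=1}^J\omega_jb_{tj}=D_t. \tag{3}
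$$
A *horizon vector* $\tau\in[0,n]^J$ chooses one term of $M_S$ in each cell. Put
$$
\mu_t(\tau)=\sum_{j:\,\tau_j\ge t}\omega_j,\qquad
V(S,\tau)=\sum_{j=1}^J\omega_jb_{\tau_jj}-\sum_{t\in S}\mu_t(\tau)\bar y_t-\sum_{t\notin S}\bar x_t. \tag{4}
$$
Exchanging the order of summation gives the following.

**Observation 1.** *We have $\Phi(S)=\max_\tau V(S,\tau)$. A vector $\tau$ attains this maximum if and only if, for every $j$, the index $\tau_j$ attains the maximum defining $M_S$ on cell $j$.*

### 3.1 The selection of continuous variables for a fixed horizon vector

**Theorem 1.** *For every horizon vector $\tau$, the smallest maximizer of $V(\cdot,\tau)$ is*
$$
S(\tau)=\{t\in N:\ \bar x_t>\mu_t(\tau)\,\bar y_t\}. \tag{5}
$$
*The thresholds $\mu_t(\tau)$ are nonincreasing in $t$, and $S(\tau)$ contains no period $t\le\min_j\tau_j$.*

*Proof.* In (4), period $t$ is charged $\mu_t(\tau)\bar y_t$ if it is in $S$ and $\bar x_t$ otherwise, independently of the other periods. This gives (5). The monotonicity is clear from (4). If $t\le\min_j\tau_j$, then $\mu_t(\tau)=C$, and $\bar x_t\le C\bar y_t$ holds on $X_L$. ∎

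*Remark 1.* If the variable $x_t$ is left out of the inequality, then so is every later variable whose ratio $\bar x/\bar y$ is at least as large. This is the analogue of the exchange theorem of [5]. For $C\ge D_n$, rule (5) contains the rule for the $(l,S)$ inequalities [3]. In contrast with [5], the candidates cannot be enumerated. When the ratios decrease strictly with time, every subset is compatible with some nonincreasing sequence of thresholds.

### 3.2 The selection of the horizon vector

By Theorem 1, it remains to maximize
$$
\sum_{j}\omega_jb_{\tau_jj}-\sum_{t}\min\{\bar x_t,\ \mu_t(\tau)\bar y_t\}
$$
over $\tau$. Each minimum can be represented by a node that must cut either its incoming arc or some of its outgoing arcs.

Let $\mathcal N$ be the network with a source $o$, a sink $o'$, a node $t$ for each period, and a node $(t,j)$ for each period and cell. Its arcs are as follows.

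| arc | capacity |
|---|---|
| $o\to t$ | $\bar x_t$ |
| $t\to(t,j)$ | $\omega_j\bar y_t$ |
| $(t,j)\to(t+1,j)$, for $t<n$ | $+\infty$ |
| $(t,j)\to o'$ | $\omega_j(b_{tj}-b_{t-1,j})$ |

**Theorem 2.** *The $o$–$o'$ cuts of finite capacity in $\mathcal N$ correspond one-to-one to the pairs $(S,\tau)$. The cut of $(S,\tau)$ has capacity $D_n-V(S,\tau)$.*

*Proof.* A cut has finite capacity exactly when its source side has the form
$$
\{o\}\cup S\cup\{(t,j):t>\tau_j\}
$$
for some $S\subseteq N$ and some horizon vector $\tau$. Three kinds of arcs leave this set:

- the arcs $o\to t$ with $t\notin S$, of total capacity $\bar x(N\setminus S)$;
- the arcs $t\to(t,j)$ with $t\in S$ and $t\le\tau_j$, of total capacity $\sum_{t\in S}\mu_t(\tau)\bar y_t$;
- the arcs $(t,j)\to o'$ with $t>\tau_j$, of total capacity $D_n-\sum_j\omega_jb_{\tau_jj}$ by (3).

The sum is $D_n-V(S,\tau)$. ∎

### 3.3 The separation algorithm

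> **Algorithm 1.** Separation of the $(k,l,S,I)$ inequalities.
>
> *Input:* the set $X$ and a point $(\bar x,\bar y)\in X_L$.
>
> 1. Compute the cells and build $\mathcal N$.
> 2. Find the minimum cut with the smallest source side. Let $\tau$ be its horizon vector.
> 3. If its capacity is $D_n$, stop and report that no inequality is violated.
> 4. Set $k=1+\min_j\tau_j$ and $S=S(\tau)$.
> 5. Construct $I$ as in Proposition 1(ii), and return the $(k,n,S,I)$ inequality.

**Theorem 3.** *Algorithm 1 returns a most violated $(k,l,S,I)$ inequality, or correctly reports that none is violated. It needs one maximum flow computation on a network with $\mathcal O(n^2)$ nodes and arcs, and $\mathcal O(n^2)$ further operations. In particular, it can be implemented in $\mathcal O(n^4)$ time.*

*Proof.* Let $\epsilon=\max_S\Phi(S)$. We have $\epsilon\ge V(N,0)=0$. By Observation 1 and Theorem 2, the minimum cut has capacity $D_n-\epsilon$. By Proposition 1(i), no inequality has violation greater than $\epsilon$. This settles the case $\epsilon=0$.

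Let $\epsilon>0$. Theorem 1 gives $S\subseteq[k,n]$ and $V(S,\tau)=\epsilon$, so $\Phi(S)=\epsilon$. Here $k\le n$, since otherwise $S=\varnothing$ and $V(S,\tau)=D_n-\bar x(N)=0$.

Choose $j$ with $\tau_j=k-1$. By Observation 1, $M_S=b_{k-1}$ on cell $j$. Both functions drop by one when the argument grows by $C$, so they also agree on all translates of this cell by multiples of $C$. One such translate contains a point $D_{k-1}+\theta_0$ with $0\le\theta_0<C$, and $b_{k-1}$ is zero there. Hence $F(\theta_0)=0$, and Proposition 1(ii) yields an inequality with violation $\epsilon$.

The time bound follows from Orlin's $\mathcal O(|V||E|)$ algorithm for maximum flows [14]. ∎

*Remark 2.* The family is often stated with the normalization that $k\in S$ and that every $t\in I$ satisfies $t=l$ or $t+1\in S$. The output can be put in this form. If $k\notin S$, raising some $\tau_j$ from $k-1$ to $k$ would give a minimum cut with a smaller source side. The choice of the largest maximizer in Proposition 1(ii) gives $t=n$ or $t+1\in S$ for $t\in I$. Finally, taking $l=\max I$ and replacing $S$ by $S\cap[k,l]$ does not decrease the violation.

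### 3.4 Connection with extended formulations

**Corollary 1.** *A point $(x,y)\in X_L$ satisfies all $(k,l,S,I)$ inequalities if and only if there are numbers $x^j_t$ with*
$$
x_t=\sum_{j=1}^J\omega_jx_t^j,\qquad 0\le x_t^j\le y_t,\qquad \sum_{i=1}^tx_i^j\ge b_{tj}\qquad(t\in N,\ 1\le j\le J). \tag{6}
$$

*Proof.* By Theorem 3, the point satisfies the inequalities if and only if $\mathcal N$ carries a flow of value $D_n$. Such a flow saturates all arcs at $o$ and at $o'$. Writing $\omega_jx_t^j$ for the flow on $t\to(t,j)$ gives (6). Conversely, (3), (6) and $x(N)=D_n$ force $\sum_{i\le n}x_i^j=b_{nj}$ for every $j$, so (6) defines such a flow. ∎

For $C\ge D_n$, system (6) is essentially the facility location formulation of Krarup and Bilde [11].

**Corollary 2.** *If $J\le2$, then the initial constraints and the $(k,l,S,I)$ inequalities describe $\operatorname{conv}(X)$. This holds in particular for integer demands and $C\in\{1,2\}$.*

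*Proof.* Splitting a cell if necessary, assume $J=2$. Eliminate $x$ and write (6) with nonnegative slack variables as
$$
s^j_{t-1}+x^j_t-s^j_t=b_{tj}-b_{t-1,j},\qquad y_t-x^j_t-u^j_t=0,
$$
where $s^j_0=s^j_n=0$. Negate the equations with $j=2$. Every variable then occurs at most once with coefficient $1$ and at most once with coefficient $-1$. The system is therefore totally unimodular, and its vertices project into $X$. Its only possible rays increase $y$, and in the case of $X^{CB}$ these project to rays of $\operatorname{conv}(X)$. ∎

*Example 1.* Corollary 2 fails for $C=3$. Take $d=(0,1,1,2,1)$, $\bar y=\frac12(1,1,1,1,1)$ and $\bar x=\frac12(1,3,2,3,1)$. The vectors $\frac12(1,1,1,1,0)$, $\frac12(0,1,1,1,1)$ and $\frac12(0,1,0,1,0)$ solve (6).

Suppose that $(\bar x,\bar y)$ is a convex combination of points of $X$. Each of them has $y_1+y_2=1$, $x_2=3y_2$ and $x_4=3y_4$. Those with $y_2=1$ have $y_4=0$, because $D_5=5$, and thus $y_3\ge1$. Since $\bar y_3=\bar y_2$, those with $y_1=1$ have $y_3=0$, and thus $x_1\ge2$. This gives $\bar x_1\ge1$, a contradiction.

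## 4 The separation problem of the whole lot-sizing polyhedra

We now show that the facets missed by Algorithm 1 can be arbitrarily complicated. All the results follow from one construction.

### 4.1 A face of the lot-sizing polyhedra

Let $a^1,\ldots,a^K\in\mathbb Q^q$ have entries between $-2$ and $2$. Let $A$ be a positive integer with $|a^g_1+\cdots+a^g_i|\le A$ for all $g$ and $i$; one can always take $A=2q$. In the space of triples $(\lambda,z,\xi)\in\mathbb R^K\times\mathbb R^q\times\mathbb R^q$ with $\sum_g\lambda_g=1$, define
$$
W=\operatorname{conv}\big\{\big(e_g,\ z,\ (a^g_iz_i)_{i=1}^q\big):\ 1\le g\le K,\ z\in\{0,1\}^q,\ z_1\le\cdots\le z_q\big\}.
$$
This is the Cayley embedding of $K$ simplices. We denote the listed vertices by $\langle g,z\rangle$.

Put $T=2q+1$, $L=4A+34$, $C=(K+1)L$ and $\delta^g_i=9+a^g_i$, so that $7\le\delta_i^g\le11$. Define the *stock levels*
$$
\phi^g_1=gL,\qquad \phi^g_r=\phi^g_{r-1}+a^g_{\lfloor r/2\rfloor}\quad(2\le r\le T,\ 1\le g\le K),
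$$
and let $\phi^0_r=0$ and $\phi^{K+1}_r=C$. Since $|\phi_r^g-gL|\le2A$, we have
$$
\phi^{g+1}_r-\phi^g_r\ge34\qquad(0\le g\le K). \tag{7}
$$

The horizon consists of $T$ blocks, followed by a last period with demand $C-1$. Block $r$ begins with a *main period* $m_r$ with demand $9$. It continues with $K$ pairs of *test periods* $(u^g_r,v^g_r)$, with demands $\phi^g_r$ and $C-\phi^g_r$. Thus
$$
n=(2q+1)(2K+1)+1 .
$$
All demands lie strictly between $0$ and $C$, and they are integers if the vectors $a^g$ are integral. Let $B_r$ be the stock at the end of block $r$, with $B_0=0$, and write $w^g_r=y_{v^g_r}$.

On the face that we construct, a pair of test periods checks whether the stock reaches its level and leaves the stock unchanged. The tests confine the stock to one of $K$ zones, and zone $g$ behaves like an uncapacitated problem with demands $\delta^g_i$.

Define an affine map $\Psi:(\lambda,z,\xi)\mapsto(x,y)$ by the formulas below, where $\sigma_1,\ldots,\sigma_T$ are auxiliary quantities:
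$$
\begin{aligned}
&y_{v^g_r}=1-y_{u^g_r}=\lambda_g+\cdots+\lambda_K,\qquad x_t=Cy_t\ \text{ for test periods }t,\\
&y_{m_1}=y_n=1,\qquad y_{m_{2i}}=1-y_{m_{2i+1}}=z_i,\\
&\sigma_{2i}=9z_i+\xi_i,\qquad \sigma_{2i-1}=\textstyle\sum_g\delta^g_i\lambda_g-\sigma_{2i},\qquad\sigma_T=0,\\
&B_r=\sigma_r+\textstyle\sum_g\phi^g_r\lambda_g,\qquad x_{m_r}=9+B_r-B_{r-1},\qquad x_n=C-1-B_T .
\end{aligned}\tag{8}
$$
The map is injective, because $y$ determines $\lambda$ and $z$, and the stocks then determine $\xi$.

**Theorem 4.** *The set $\Psi(W)$ is a face of $\operatorname{conv}(X)$. Moreover, $\Psi(\lambda,z,\xi)\in\operatorname{conv}(X)$ if and only if $(\lambda,z,\xi)\in W$.*

*Proof.* We shrink $X$ step by step. To *tighten* a linear inequality that is valid on the current set means to keep only the points satisfying it at equality. After any number of such steps, the convex hull of the current set is a face of $\operatorname{conv}(X)$. It is the intersection of $\operatorname{conv}(X)$ with all the equations imposed.

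First tighten $x_t\le Cy_t$ for all test periods. We then treat the blocks from the last to the first, using the following claim.

**Claim 1.** *If $B_r<C$ on the current set, then we can impose $y_{u^g_r}+y_{v^g_r}=1$ for all $g$ by tightening. After this, $s_{m_r}=B_r$, and the stock constraints of block $r$ are equivalent to $B_r\ge\phi^g_rw^g_r$ for $1\le g\le K$.*

*Proof of Claim 1.* Go through the pairs $(u,v)$ of the block backwards. If the stock after the pair is $B_r$, then the stock before it is $B_r+C(1-y_u-y_v)\ge0$. As $B_r<C$, the inequality $y_u+y_v\le1$ is valid. Once it is tightened, the stock before the pair is $B_r$ as well. The stock at the end of $u_r^g$ is then $B_r+C(1-w^g_r)-\phi^g_r$. Given $B_r\ge0$, it is nonnegative exactly when $B_r\ge\phi^g_rw^g_r$. This proves the claim.

*The last block.* We have $B_T=C-1-x_n<C$, so Claim 1 applies. Tighten $w^1_T\le1$, and let $G$ be the largest index with $w^G_T=1$ at a given point. Then
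$$
B_T\ \ge\ \phi^G_T\ \ge\ \sum_{g=1}^K(\phi^g_T-\phi^{g-1}_T)w^g_T .
$$
Tighten the inequality between the two outer terms. Now $B_T=\phi^G_T$, and $w^g_T=1$ exactly for $g\le G$.

With $w^{K+1}_T=0$, the affine functions $\lambda_g=w^g_T-w^{g+1}_T$ satisfy $\lambda=e_G$ on the current set. Define the affine functions $\sigma_r=B_r-\sum_g\phi^g_r\lambda_g$. On the current set, $\sigma_r=B_r-\phi^G_r$ and $\sigma_T=0$.

*An earlier block.* Suppose that block $r+1$ has been treated and that $\sigma_{r+1}\le22$. The balance in period $m_{r+1}$ reads
$$
\sigma_r=\sigma_{r+1}+\delta^G_{\lceil r/2\rceil}-x_{m_{r+1}}. \tag{9}
$$
Thus $\sigma_r\le33$, and (7) gives $B_r<\phi^{G+1}_r\le C$. Apply Claim 1 to block $r$. We must have $w^g_r=0$ for $g>G$, so the inequalities $w^g_r\le w^g_T$ are valid. Tighten them. The stock constraints of block $r$ now say exactly that $\sigma_r\ge0$.

*Two consecutive blocks.* For $i=q,q-1,\ldots,1$, suppose that block $2i+1$ has been treated and that $0\le\sigma_{2i+1}\le11$. This holds for $i=q$. Treat block $2i$ as above. By (9), $\sigma_{2i}\le22$, so block $2i-1$ can be treated too. Consider the inequality
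$$
\sigma_{2i-1}+\sigma_{2i}+12\,(y_{m_{2i}}+y_{m_{2i+1}})\ \ge\ 12+\sum_g\delta^g_i\lambda_g . \tag{10}
$$
Write $\delta=\delta^G_i$, so that the right-hand side is $12+\delta$. By (9), there are four cases.

- If $y_{m_{2i}}=y_{m_{2i+1}}=0$, the left-hand side is at least $3\delta>12+\delta$.
- If $y_{m_{2i}}+y_{m_{2i+1}}\ge2$, it is at least $24>12+\delta$.
- If $(y_{m_{2i}},y_{m_{2i+1}})=(0,1)$, then $\sigma_{2i-1}=\sigma_{2i}+\delta$, and the slack is $2\sigma_{2i}\geq0$.
- If $(y_{m_{2i}},y_{m_{2i+1}})=(1,0)$, then $\sigma_{2i}=\sigma_{2i+1}+\delta$, and the slack is $\sigma_{2i-1}+\sigma_{2i+1}\geq 0$.

Hence (10) is valid, and we tighten it. With $z_i=y_{m_{2i}}\in\{0,1\}$, we obtain
$$
y_{m_{2i+1}}=1-z_i,\qquad\sigma_{2i-1}=\delta^G_i(1-z_i),\qquad\sigma_{2i}=\delta^G_iz_i. \tag{11}
$$
In particular $0\le\sigma_{2i-1}\le11$, and the induction continues. Furthermore, $z_i=1$ forces $\sigma_{2i+1}=0$. For $i<q$, this means $z_{i+1}=1$, by (11) for $i+1$.

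*The remaining points.* We have $x_{m_1}=9+B_1>0$ and $x_n=C-1-\phi^G_T>0$. So we can finally tighten $y_{m_1}\ge1$ and $y_n\ge1$. Comparison with (8) shows that every remaining point equals $\Psi\langle G,z\rangle$ for some $G$ and some nondecreasing $z\in\{0,1\}^q$.

Conversely, consider a point $\Psi\langle G,z\rangle$ of this form. It satisfies the stock constraints, since $\sigma_r\ge0$ for all $r$. Its production in the main periods is
$$
x_{m_1}=9+GL+\sigma_1,\qquad x_{m_{2i}}=2\delta^G_iz_i,\qquad x_{m_{2i+1}}=\delta^G_i(1-z_i)+\sigma_{2i+1}.
$$
These numbers and $x_n$ lie between $0$ and $C$. Also $x_{m_{2i}}=0$ if $z_i=0$, and $x_{m_{2i+1}}=0$ if $z_i=1$, because $z$ is nondecreasing. So the point lies in $X$.

By (8), every point in the image of $\Psi$ satisfies all the equations imposed. Therefore the face is $\Psi(W)$, and it is the intersection of $\operatorname{conv}(X)$ with the image of $\Psi$. As $\Psi$ is injective, both statements follow. ∎

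### 4.2 Connection with linear programming

**Theorem 5.** *For $c\in\mathbb R^q$, let $\psi(c)=\Psi(\mathbf 1/K,\ \mathbf 1/K,\ c/K)$, where $\mathbf 1$ is the all-ones vector of the appropriate length. Then*
$$
\psi(c)\in\operatorname{conv}(X)\iff c\in\operatorname{conv}\{a^1,\ldots,a^K\}.
$$
*Consequently, the following hold.*

(i) *Every rational polytope with $K\ge1$ vertices in $\mathbb R^q$ is affinely isomorphic to the intersection of $\operatorname{conv}(X)$ with an affine subspace, for an instance with $\mathcal O(qK)$ periods.*

(ii) *Let $H\in\mathbb Q^{q\times m}$, $c\in\mathbb Q^q$ and a rational $U>0$ be given. The feasibility of $Hv=c$, $v\ge0$, $\mathbf 1^\top v\le U$ can be decided by $\mathcal O(qm)$ arithmetic operations on numbers of polynomial size and one membership test for $\operatorname{conv}(X)$ with $n=\mathcal O(qm)$.*

*Proof.* Suppose that $(\mathbf 1/K,\mathbf 1/K,c/K)$ is a convex combination of vertices of $W$. Since $z_1\le z_q$ holds at every vertex and $z_1=z_q$ holds at this point, only the vertices $\langle g,\mathbf 0\rangle$ and $\langle g,\mathbf 1\rangle$ occur. Let $\alpha_g/K$ be the weight of $\langle g,\mathbf 1\rangle$. The coordinates $z$ give $\sum_g\alpha_g=1$, and the coordinates $\xi$ give $\sum_g\alpha_ga^g=c$.

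Conversely, let $c=\sum_g\alpha_ga^g$ be a convex combination. Give the weight $\alpha_g/K$ to $\langle g,\mathbf 1\rangle$ and the weight $(1-\alpha_g)/K$ to $\langle g,\mathbf 0\rangle$. The result is $(\mathbf 1/K,\mathbf 1/K,c/K)$. The equivalence now follows from Theorem 4.

For (i), scale the vertices so that their entries lie between $-2$ and $2$, and note that $\psi$ is affine and injective. For (ii), the system is feasible exactly when $c$ lies in the convex hull of $0$ and the columns of $UH$. Scale these points and $c$ by a common factor, take $A=2q$, and compute the demands and $\psi(c)$. ∎

De Loera, Haddock and Rademacher [7] showed that general linear programming reduces in strongly polynomial time to deciding whether a point lies in the convex hull of given rational points. In the other direction, separation over $\operatorname{conv}(X)$ is a linear program of polynomial size by [16].

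Linear programming has recently been shown to be strongly polynomial; see [21], where the first such algorithm is credited to OpenAI. Theorem 5 thus does not rule out a strongly polynomial separation algorithm. It shows that the lot-sizing structure offers no shortcut. An algorithm using $\mathcal O(n^\rho)$ operations, with $\rho\geq1$, would decide every system in (ii) with $\mathcal O((qm)^\rho)$ operations.

### 4.3 The coefficients of the facets

For an inequality $p^\top x+f^\top y\ge\beta$, define the second differences
$$
h_i=2p_{m_{2i}}-p_{m_{2i-1}}-p_{m_{2i+1}}\qquad(1\le i\le q).
$$
By (8), $h_i$ is the coefficient of $\xi_i$ when the inequality is composed with $\Psi$. The slack of the inequality at $\Psi\langle g,z\rangle$ therefore has the form
$$
\Delta(g,z)=\kappa_g+\sum_{i=1}^q(\varphi_i+h_ia^g_i)z_i \tag{12}
$$
for some reals $\kappa_g$ and $\varphi_i$.

**Observation 2.** *Let $W_0\subsetneq W_1$ be nonempty faces of $W$. Then some facet of $\operatorname{conv}(X)$ contains $\Psi(W_0)$ but not $\Psi(W_1)$.*

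Indeed, both images are faces of $\operatorname{conv}(X)$ by Theorem 4, and a proper face is the intersection of the facets containing it.

**Theorem 6.** *Suppose that $Q=\operatorname{conv}\{a^1,\ldots,a^K\}$ is full-dimensional, and let $\alpha^\top c\ge\alpha_0$ define a facet of $Q$. Then $\operatorname{conv}(X)$ has a facet such that $h$ is a positive multiple of $\alpha$ for every inequality defining it.*

*Proof.* Let $W_1$ be the face of $W$ given by $z_1=z_q$. The inequality $\alpha^\top\xi\ge\alpha_0z_1$ is valid on $W_1$. It defines a proper face $W_0$ of $W_1$, which contains every $\langle g,\mathbf 0\rangle$ and those $\langle g,\mathbf 1\rangle$ with $\alpha^\top a^g=\alpha_0$.

Take a facet as in Observation 2, and any inequality defining it. By (12), $\kappa_g=0$ for all $g$, so $\Delta(g,\mathbf 1)=\sum_i\varphi_i+h^\top a^g$. The affine function $c\mapsto\sum_i\varphi_i+h^\top c$ is thus nonnegative on $Q$, zero on the given facet, and not identically zero. Hence it is a positive multiple of $\alpha^\top c-\alpha_0$. ∎

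**Corollary 3.** *Let $k,\ell\ge1$, and let $\alpha\in\mathbb Z^k$ satisfy $|\alpha_i|<2^\ell$ for all $i$. There is an instance with $n=\mathcal O((k+\ell)^2)$ periods, and with integer demands and capacity of size $\mathcal O(n)$, that has a facet for which $(h_1,\ldots,h_k)$ is a positive multiple of $\alpha$.*

*Proof.* Let $q=k+\ell$ and $\alpha^*=(\alpha_1,\ldots,\alpha_k,1,2,\ldots,2^{\ell-1})$. Write $\alpha_i=\sum_{j=1}^\ell\epsilon_{ij}2^{j-1}$ with $\epsilon_{ij}\in\{0,\pm1\}$. The $q-1$ vectors
$$
e_i-\sum_{j=1}^\ell\epsilon_{ij}e_{k+j}\quad(1\le i\le k),\qquad e_{k+j+1}-2e_{k+j}\quad(1\le j<\ell)
$$
are linearly independent and orthogonal to $\alpha^*$. Together with $0$ and $e_{k+1}$, they span a full-dimensional simplex with the facet $(\alpha^*)^\top c\ge0$. Apply Theorem 6 with $K=q+1$ and $A=2q$. ∎

The capacity in Corollary 3 grows with $n$. Large coefficients arise even if it does not.

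**Theorem 7.** *For every $q\ge1$, there is an instance with $n=14q+8$, $C=168$ and integer demands in $\{1,\ldots,167\}$ that has a facet with the following property. Every inequality with integer coefficients defining it satisfies $\max_t|p_t|\ge2^{q-3}$.*

*Proof.* Let $g(j)=1$ for even $j$ and $g(j)=2$ for odd $j$. Let $\epsilon_i=1$ for $i\equiv1,2\pmod4$ and $\epsilon_i=-1$ otherwise. Take $K=3$ and
$$
a^{g(i-1)}_i=\epsilon_i,\qquad a^{g(i)}_i=-2\epsilon_i,\qquad a^3_i=0 .
$$
Then $a^1$ repeats the pattern $(1,-2,-1,2)$, and $a^2$ repeats $(-2,1,2,-1)$. So we can take $A=2$, which gives $C=168$ and $n=14q+8$.

For $0\le j\le q$, let $z^j$ be the vector with $z^j_i=1$ exactly for $i>j$. Any function of the form (12) satisfies
$$
\Delta(g,z^{i-1})-\Delta(g,z^i)=\varphi_i+h_ia^g_i. \tag{13}
$$
First take $\varphi=0$, $h_i=\epsilon_i2^{i-1}$ and $\kappa=2^qe_{g(q)}$. By (13) and downward induction on $j$, this function equals $2^j$ at $\langle g(j),z^j\rangle$ and zero at all other vertices. It is the restriction of an affine function of $(\lambda,z,\xi)$. Hence the other vertices span a proper face $W_0$ of $W$.

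Apply Observation 2 with $W_1=W$, and let $\Delta$ now be the slack of an inequality defining the resulting facet. It vanishes at all vertices except possibly for the values $\Delta_j=\Delta(g(j),z^j)$, which are not all zero. Equation (13) for $g=3$, $g=g(i-1)$ and $g=g(i)$ gives
$$
\varphi_i=0,\qquad \Delta_{i-1}=\epsilon_ih_i,\qquad \Delta_i=2\epsilon_ih_i .
$$
Therefore $\Delta_0>0$ and $|h_i|=2^{i-1}\Delta_0$. If $p$ is integral, then $|h_1|\ge1$, and $4\max_t|p_t|\ge|h_q|\ge2^{q-1}$. ∎

By comparison, the coefficients of $x$ in the $(k,l,S,I)$ inequalities are $0$ or $1$, and those of $y$ are at most $C$.

## 5 Conclusions and remarks

We have determined how far combinatorial separation reaches for lot-sizing with constant capacities. For the $(k,l,S,I)$ inequalities, the continuous variables are selected by a ratio test with time-dependent thresholds, and one minimum cut finds the best thresholds. For the whole polyhedra, separation is as general as linear programming, and no family of inequalities with bounded integer coefficients gives a complete description, even for a fixed capacity. This does not exclude implicit descriptions, such as the one obtained by projecting an extended formulation.

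The results of Sect. 4 pass to any model that has $\operatorname{conv}(X)$ as a face. Examples are the models with initial or final stock and the model with backlogging.

Some questions remain. For integer data, the $(k,l,S,I)$ inequalities suffice when $C\le2$, and the facet coefficients are unbounded when $C=168$. We do not know the smallest capacity for which they are unbounded. The network of Sect. 3 is very regular, so the bound $\mathcal O(n^4)$ can probably be improved. We have not tested Algorithm 1 computationally.
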